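\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}

\title{The sharp Guth--Katz bound for intersection points of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest possible number of intersection points of $m$ lines in real or complex three-space, of which at most $B$ lie in a plane and at most $2B$ lie on a smooth quadric, for all $B\geq 3$ and $m\leq B(B+24)/11$. The maximum is attained by lines cut out by two families of planes. It follows that the best constant in the Guth--Katz bound $O(m^{3/2})$, for lines with at most $c\sqrt m$ in a plane and $2c\sqrt m$ on a quadric, equals $(c+1/c)/2$ whenever $c\geq\sqrt{11}$. For smaller $c$ the constant is less than $1.81$. Koll\'ar's explicit constant was $29.1+c/2$. The proof rests on an extension of Halphen's genus bound to reducible space curves. When $B$ divides $m$ and $m<B(B+24)/11$, we also characterize the extremal configurations.
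\end{abstract}

\section{Introduction}

A basic problem of incidence geometry asks how many intersection points can be formed by $m$ lines in three-space. Lines in a plane, or on a smooth quadric, can have on the order of $m^2$ intersection points, so the problem becomes three-dimensional only when the number of lines on these surfaces is restricted. Confirming a conjecture of Elekes and Sharir \cite{ES}, Guth and Katz \cite{GK} proved that there are $O(m^{3/2})$ intersection points if each plane and each quadric contains $O(\sqrt m)$ of the lines. This theorem is one of the two incidence estimates behind their work on the Erd\H os distinct distances problem.

The exponent $3/2$ is optimal, and one is led to ask for the best constant. For a finite set $\LL$ of lines, let $r(p)$ be the number of lines through a point $p$, and put
\[
I(\LL)=\sum_{p\,:\,r(p)\geq 2}\bigl(r(p)-1\bigr).
\]
This quantity is at least the number of intersection points. Koll\'ar \cite{Kol} introduced the idea of estimating $I(\LL)$ by the arithmetic genus of the union of the lines. He proved that $I(\LL)\leq (29.1+c/2)\,m^{3/2}$ if no plane contains more than $c\sqrt m$ of the lines and no quadric contains more than $2c\sqrt m$. For the related joints problem, the best constant was found by Yu and Zhao \cite{YZ}. For intersection points, to our knowledge, it was not known for any value of $c$.

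Our first main result gives the exact maximum. For positive integers $m$ and $B$, write $m=tB+q$ with $1\leq q\leq B$, and define
\begin{equation}\label{eq:g}
g_B(m)=\frac{tB(B+t-2)}{2}+tq+\binom q2 .
\end{equation}

\begin{result}\label{res:main}
Let $B\geq 3$ and $m\leq B(B+24)/11$. Among all sets $\LL$ of $m$ lines in $\C\PP^3$ with at most $B$ in a plane and at most $2B$ on a smooth quadric, the maximum of $I(\LL)$, and also the maximum number of intersection points, equals $g_B(m)$. See Theorem~\ref{thm:main} and Proposition~\ref{prop:grid}. In particular, for $c\geq \sqrt{11}$, the constant $29.1+c/2$ can be replaced by $1/(2c)+c/2$ and by no smaller number. See Corollary~\ref{cor:constant}.
\end{result}

For $c<\sqrt{11}$ we obtain the constant $6/\sqrt{11}<1.81$, but we do not determine the best one.

Koll\'ar bounds the genus by placing the lines inside a complete intersection, whose degree may be several times larger than $m$. We estimate the genus of the configuration itself. For an irreducible curve of degree $m>d(d-1)$ lying on no surface of degree less than $d$, the sharp genus bound was stated by Halphen \cite{Hal} and proved by Gruson and Peskine \cite{GP}; see also \cite{Har}. These proofs use irreducibility to control a general plane section, and so they do not apply to unions of lines. We show that irreducibility can be replaced by a condition on density.

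\begin{result}
Let $C\subset\C\PP^3$ be a reduced curve of degree $m\leq B^2$. Suppose that, for every $s$, the components of $C$ lying on any surface of degree $s$ have total degree at most $sB$. Then the arithmetic genus of $C$ is at most $g_B(m)-m+1$, and this bound is sharp. See Theorem~\ref{thm:genus} and Proposition~\ref{prop:grid}.
\end{result}

To deduce Result~\ref{res:main}, we must account for surfaces other than planes and smooth quadrics. As in \cite{GK,Kol}, we use the Cayley--Salmon theorem, which comes from the flecnode polynomial of a surface. It affects only the range of $m$ and causes no loss in the bound. This allows us to analyze the case of equality.

\begin{result}
Let $m=dB$, where $d<(B+24)/11$ is an integer. A configuration as in Result~\ref{res:main} satisfies $I(\LL)=g_B(m)$ if and only if it is a complete intersection of surfaces of degrees $d$ and $B$, and the lines through each point have linearly independent directions. The surface of degree $d$ is then a union of planes and smooth quadrics. See Theorem~\ref{thm:equality}.
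\end{result}

We work over $\C$, but Result~\ref{res:main} holds equally for lines in $\R^3$, with the hypothesis imposed only on real planes and quadrics. Indeed, a plane containing two real lines, or a smooth quadric containing five, coincides with its complex conjugate. Our extremal examples are real as well.

In Section~\ref{sec:genus} we study Hilbert functions of plane sections and prove the genus bound. In Section~\ref{sec:lines} we apply it to configurations of lines. Section~\ref{sec:extremal} contains the extremal examples and the case of equality, and Section~\ref{sec:discussion} describes the questions that remain.

\section{The genus of reducible space curves}\label{sec:genus}

This section contains the algebraic part of the argument. Section~\ref{sec:hilbert} recalls the facts we need about Hilbert functions of points in the plane. In Section~\ref{sec:sparse} we estimate these functions for sets that do not concentrate on curves (Proposition~\ref{prop:points}). In Section~\ref{sec:lift} we show that a curve that does not concentrate on surfaces has a plane section of this kind (Proposition~\ref{prop:lift}). The genus bound follows in Section~\ref{sec:bound}.

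\subsection{Hilbert functions of points in the plane}\label{sec:hilbert}

Let $\Gamma\subset\C\PP^2$ be a set of $m\geq 1$ points. Its \emph{Hilbert function} $h(j)$ is the number of independent conditions that $\Gamma$ imposes on forms of degree $j$. We put $h(-1)=0$ and $\Delta h(j)=h(j)-h(j-1)$. The quantity to be estimated is
\[
G(\Gamma)=\sum_{j\geq 0}\bigl(m-h(j)\bigr)=\sum_{j\geq 0}j\,\Delta h(j).
\]
The first part of the next proposition describes the \emph{numerical character} of Gruson and Peskine \cite{GP}. The second part is the splitting theorem of Davis \cite{Dav}, in the form given by Ellia and Peskine \cite{EP}.

\begin{proposition}\label{prop:character}
Let $\sigma$ be the least degree of a curve containing $\Gamma$.
\begin{enumerate}
\item There are integers $n_0\geq n_1\geq\dots\geq n_{\sigma-1}\geq\sigma$ such that $\Delta h(j)=\#\{i\mid i\leq j<n_i\}$ for all $j\geq 0$.
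\item If $0<s<\sigma$ and $n_{s-1}\geq n_s+2$, then some curve of degree $s$ contains exactly $\sum_{i<s}(n_i-i)$ points of $\Gamma$.
\end{enumerate}
\end{proposition}

For $0\leq k\leq\sigma$ we write $\Lambda_k=\sum_{i<k}(n_i-i)$. Part 1 gives
\begin{equation}\label{eq:G}
\Lambda_\sigma=m\qquad\text{and}\qquad G(\Gamma)=\sum_{i<\sigma}\left[\binom{n_i}{2}-\binom i2\right].
\end{equation}

\subsection{Sparse sets of points}\label{sec:sparse}

Throughout the paper $B$ is a positive integer.

\begin{definition}
A finite set $\Gamma\subset\C\PP^2$ is \emph{$B$-sparse} if, for every $s$, each curve of degree $s$ contains at most $sB$ points of $\Gamma$. A reduced curve $C\subset\C\PP^3$ is \emph{$B$-sparse} if, for every $s$ and each surface $S$ of degree $s$, the components of $C$ contained in $S$ have total degree at most $sB$.
\end{definition}

Both conditions are additive in the degree, so it suffices to check them on irreducible curves and surfaces.

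\begin{proposition}\label{prop:points}
If $\Gamma$ is a $B$-sparse set of $m\leq B^2$ points, then $G(\Gamma)\leq g_B(m)$. If equality holds and $m=dB$ for an integer $d$, then $\sigma=d$ and $n_i=B+d-1-i$ for all $i<d$.
\end{proposition}

\begin{proof}
Write $m=tB+q$ with $1\leq q\leq B$, so that $t\leq B-1$. Sparseness gives $m\leq\sigma B$, and hence $\sigma\geq t+1$. Consider the integers
\[
E_k=\Lambda_k-k(B+t-k),\qquad 0\leq k\leq t+1 .
\]
We have $E_0=0$ and $E_{t+1}\leq m-(t+1)(B-1)=t+1+q-B$.

Suppose that $1\leq j\leq t$ and $E_j>0$. Then $\Lambda_j>jB$, so no curve of degree $j$ contains $\Lambda_j$ points of $\Gamma$. By Part 2 of Proposition~\ref{prop:character}, we have $n_{j-1}\leq n_j+1$, and therefore
\begin{equation}\label{eq:convex}
(E_{j+1}-E_j)-(E_j-E_{j-1})=n_j-n_{j-1}+1\geq 0 .
\end{equation}
We claim that
\begin{equation}\label{eq:E}
E_k\leq\max\{0,\,k+q-B\}\qquad\text{for } 0\leq k\leq t.
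\end{equation}
Assume that $E_k>0$, and let $l\leq k$ be the first index with $E_l>0$. Then $E_l-E_{l-1}\geq 1$. Applying \eqref{eq:convex} successively for $j=l,\dots,t$, we find that $E_j>0$ and $E_{j+1}-E_j\geq 1$ for all these $j$. Thus $E_k\leq E_{t+1}-(t+1-k)\leq k+q-B$, which proves \eqref{eq:E}.

Now define
\[
\Lambda^*_k=\begin{cases}k(B+t-k)+\max\{0,\,k+q-B\}&\text{for }0\leq k\leq t,\\ m&\text{for }t+1\leq k\leq\sigma,\end{cases}
\]
and put $n_i^*=i+\Lambda^*_{i+1}-\Lambda^*_i$. By \eqref{eq:E}, we have $\Lambda_k\leq\Lambda_k^*$ for all $k$, with equality for $k=0$ and $k=\sigma$. Let $G^*$ be the sum in \eqref{eq:G} with $n_i^*$ in place of $n_i$. Since $\sum_i(n_i^*-n_i)=0$, summation by parts gives
\begin{align*}
G^*-G(\Gamma)&=\sum_{i<\sigma}n_i(n_i^*-n_i)+\frac12\sum_{i<\sigma}(n_i^*-n_i)^2\\
&=\sum_{k=1}^{\sigma-1}(n_{k-1}-n_k)(\Lambda_k^*-\Lambda_k)+\frac12\sum_{i<\sigma}(n_i^*-n_i)^2 .
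\end{align*}
Hence $G(\Gamma)\leq G^*$, with equality only if $n_i=n_i^*$ for all $i$.

It remains to evaluate $G^*$, which is the sum over $i$ of all integers in the interval $[i,n_i^*)$. Put
\[
\nu_i=B+t-1-i\ \text{ for } i<t,\qquad \nu_t=t+q,\qquad \nu_i=i\ \text{ for } i>t.
\]
The intervals $[i,\nu_i)$ with $i<t$ contain $tB$ integers in total, and in each of them the mean is $(B+t-2)/2$. The integers in $[t,\nu_t)$ add up to $tq+\binom q2$. So the intervals $[i,\nu_i)$ give the total $g_B(m)$. If $t+q\leq B$, then $n_i^*=\nu_i$ for all $i$. If $t+q>B$, then $n^*_i=\nu_i+1$ for $B-q\leq i<t$, while $n_t^*=B$ and the other terms are unchanged. This moves the integers $B,\dots,t+q-1$ from the interval with $i=t$ to earlier intervals. In both cases $G^*=g_B(m)$.

Finally, let $m=dB$. Then $t=d-1$ and $q=B$, so $n_i^*=B+d-1-i$ for $i<d$ and $n_i^*=i$ for $i\geq d$. Since $n_i>i$ for all $i<\sigma$, equality forces $\sigma=d$.
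\end{proof}

\subsection{Plane sections of sparse curves}\label{sec:lift}

The next statement is a lifting result of the same type as Laudal's generalized trisecant lemma \cite{Lau}. The idea of differentiating a family of plane curves with respect to the plane is familiar in the lifting problem; see, for example, \cite{CC}. We give a direct proof, since $C$ may be reducible and the plane curves pass through only a part of the section.

\begin{proposition}\label{prop:lift}
Let $C\subset\C\PP^3$ be a $B$-sparse curve of degree $m\leq B^2$. Then there is a plane meeting $C$ transversally in a $B$-sparse set of $m$ points.
\end{proposition}

\begin{proof}
Choose general affine coordinates $x,y,z$. For $u=(u_0,u_1,u_2)$, let $H_u$ be the plane $z=u_0+u_1x+u_2y$. For $u$ in a small ball $U$, this plane meets $C$ transversally in $m$ affine points $p_i(u)=(x_i(u),y_i(u),z_i(u))$, which depend holomorphically on $u$. Suppose that none of these sections is $B$-sparse.

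For a given $s$ and a given set of $sB+1$ indices, the condition that the corresponding points lie on a plane curve of degree $s$ defines an analytic subset of $U$. There are finitely many such subsets and they cover $U$, so one of them equals $U$. Take the least $s$ for which this happens, and number the corresponding points $p_1,\dots,p_M$, where $M=sB+1$. Since $M\leq B^2$, we have $s\leq B-1$, and so
\begin{equation}\label{eq:bezout}
M>s(s+1).
\end{equation}
After passing to a smaller ball, we may assume that no curve of degree $s'<s$ contains more than $s'B$ points of $C\cap H_u$, for any $u\in U$. A curve of degree $s$ through $p_1(u),\dots,p_M(u)$ is then reduced and irreducible, and it is unique by B\'ezout's theorem. Shrinking $U$ again, we can write its equation as $P(u;x,y)=0$, where $P$ is a polynomial of degree $s$ in $x,y$ with coefficients holomorphic in $u$. By changing the coordinate $z$, we may assume that $U$ is centered at $0$.

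Write $\partial_j=\partial/\partial u_j$, and consider the commuting operators
\[
\xi_1=\partial_1-x\,\partial_0,\qquad \xi_2=\partial_2-y\,\partial_0 .
\]
Fix $u$ and $i\leq M$. The planes with parameters $u+\varepsilon(-x_i(u),1,0)$ all pass through $p_i(u)$, so $p_i$ is constant along this family for small $\varepsilon$. Differentiating in $\varepsilon$ shows that $\xi_1P$ vanishes at $p_i(u)$. The same holds for $\xi_2P$. These two polynomials have degree at most $s+1$ in $x,y$. By \eqref{eq:bezout} and B\'ezout's theorem,
\[
\xi_1P=l_1P,\qquad \xi_2P=l_2P,
\]
where $l_1,l_2$ have degree at most one in $x,y$ and holomorphic coefficients. The polynomial $(yl_1-xl_2)P=y\,\partial_1P-x\,\partial_2P$ has degree at most $s+1$, so $yl_1-xl_2$ has no quadratic terms. It follows that
\[
l_1=a_1-a_0x,\qquad l_2=a_2-a_0y
\]
for some holomorphic functions $a_0,a_1,a_2$ on $U$.

Since $\xi_1$ and $\xi_2$ commute, we have $\xi_1l_2=\xi_2l_1$. Comparing the coefficients of $1$, $x$ and $y$ gives $\partial_ja_k=\partial_ka_j$ for all $j,k$. Thus $a_j=\partial_j\varphi$ for a holomorphic function $\varphi$ on $U$. Replacing $P$ by $e^{-\varphi}P$, we obtain
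\begin{equation}\label{eq:pde}
\partial_1P=x\,\partial_0P,\qquad \partial_2P=y\,\partial_0P .
\end{equation}
In particular $x^k\partial_0^kP=\partial_1^kP$ has degree at most $s$. So $\partial_0^kP$ has degree at most $s-k$, and it vanishes for $k>s$. Define
\[
F(x,y,z)=\sum_{k=0}^s\frac{z^k}{k!}\,(\partial_0^kP)(0;x,y).
\]
This is a polynomial of degree $s$. By \eqref{eq:pde}, the functions $P(u;x,y)$ and $F(x,y,u_0+u_1x+u_2y)$ have the same Taylor series at $u=0$, and hence coincide. Therefore $F(p_i(u))=0$ for all $u\in U$ and $i\leq M$. The maps $p_i$ are non-constant, so $F$ vanishes on the components of $C$ through $p_1(0),\dots,p_M(0)$. Their total degree is at least $M>sB$, which contradicts the sparseness of $C$.
\end{proof}

\subsection{The genus bound}\label{sec:bound}

The arithmetic genus of a reduced, possibly disconnected, curve $C$ is $p_a(C)=1-\chi(\OO_C)$. We relate it to a plane section by Castelnuovo's method.

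\begin{theorem}\label{thm:genus}
If $C\subset\C\PP^3$ is a $B$-sparse curve of degree $m\leq B^2$, then
\[
p_a(C)+m-1\leq g_B(m).
\]
If equality holds and $m=dB$ for an integer $d<B$, then $C$ is the scheme-theoretic complete intersection of surfaces of degrees $d$ and $B$.
\end{theorem}

\begin{proof}
Let $\Gamma=C\cap H$ be the section given by Proposition~\ref{prop:lift}. The exact sequence $0\to\OO_C(j-1)\to\OO_C(j)\to\OO_\Gamma(j)\to 0$ gives
\begin{equation}\label{eq:castelnuovo}
h^0(\OO_C(j))-h^0(\OO_C(j-1))\geq h(j)\qquad\text{for } j\geq 0,
\end{equation}
because the image of $H^0(\OO_C(j))$ in $H^0(\OO_\Gamma(j))$ contains the restrictions of all forms of degree $j$. Since $C$ is reduced, $h^0(\OO_C(-1))=0$. Summing over $0\leq j\leq N$ for large $N$, we get
\[
mN+1-p_a(C)\geq m(N+1)-G(\Gamma).
\]
Thus $p_a(C)+m-1\leq G(\Gamma)\leq g_B(m)$ by Proposition~\ref{prop:points}.

Suppose now that equality holds and $m=dB$ with $d<B$. Then \eqref{eq:castelnuovo} is an equality for all $j$, so every section of $\OO_C(j)$ agrees on $\Gamma$ with a form. By induction on $j$, every section of $\OO_C(j)$ is the restriction of a form. Equivalently, $H^1(\mathcal I_C(j))=0$ for all $j$. Hence every form on $H$ that vanishes on $\Gamma$ extends to a form that vanishes on $C$.

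By Proposition~\ref{prop:points}, we have $\sigma=d$, $\Delta h(j)=\min\{j+1,d\}$ for $j<B$, and $\Delta h(B)=d-1$. So $\Gamma$ lies on a curve of degree $d$, and it imposes one condition fewer than this curve does on forms of degree $B$. Consequently there are forms $F$ and $F'$ of degrees $d$ and $B$ that vanish on $C$, with $F$ not dividing $F'$. Let $F_0$ be their greatest common divisor, of degree $e<d$. The components of $C$ on which $F_0$ vanishes have total degree at most $eB$. The other components lie in the common zero set of the coprime forms $F/F_0$ and $F'/F_0$. Hence
\[
dB\leq eB+(d-e)(B-e)=dB-e(d-e),
\]
and $e=0$. The complete intersection defined by $F$ and $F'$ contains $C$, has the same degree, and has no embedded points. It therefore equals $C$.
\end{proof}

\begin{remark}
Let $C$ be irreducible of degree $m>d(d-1)$ and lie on no surface of degree less than $d$. Then $C$ is $B$-sparse for $B=\lceil m/d\rceil\geq d$. Writing $m=dB-\rho$, the bound in Theorem~\ref{thm:genus} becomes
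\[
p_a(C)\leq 1+\frac m2\Bigl(d+\frac md-4\Bigr)-\frac{\rho(d-\rho)(d-1)}{2d},
\]
which is Halphen's bound \cite{Hal,GP}.
\end{remark}

\section{The number of intersection points of lines}\label{sec:lines}

We now turn to configurations of lines. Section~\ref{sec:background} relates $I(\LL)$ to the genus and collects the classical facts about lines on surfaces. In Section~\ref{sec:sharp} we prove the upper bound (Theorem~\ref{thm:main}) and derive the best constant (Corollary~\ref{cor:constant}).

\subsection{Singular points and lines on surfaces}\label{sec:background}

The following observation is the starting point of Koll\'ar's method \cite{Kol}.

\begin{lemma}\label{lem:delta}
Let $C$ be the union of a set $\LL$ of $m$ lines. Then $I(\LL)\leq p_a(C)+m-1$. Equality holds if and only if the lines through each point have linearly independent directions.
\end{lemma}

\begin{proof}
The normalization of $C$ consists of $m$ disjoint lines, so $\chi(\OO_C)=m-\sum_p\delta_p$, where $\delta_p$ is the colength of the local ring at $p$ in its normalization. Hence $p_a(C)+m-1=\sum_p\delta_p$. Near $p$ the curve is the cone over the set $\Gamma_p\subset\C\PP^2$ of its $r(p)$ directions. Comparing graded pieces gives $\delta_p=G(\Gamma_p)$. The term with $j=0$ in $\sum_j(r(p)-h(j))$ is $r(p)-1$. The other terms are non-negative, and they all vanish exactly when $\Gamma_p$ is linearly independent.
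\end{proof}

Together with Theorem~\ref{thm:genus}, this gives a bound for configurations that are spread out with respect to surfaces of every degree.

\begin{corollary}\label{cor:sparse}
Let $\LL$ be a set of $m\leq B^2$ lines such that, for every $s$, each surface of degree $s$ contains at most $sB$ of them. Then $I(\LL)\leq g_B(m)$.
\end{corollary}

An irreducible surface is called \emph{ruled} if it is covered by lines. We use two classical facts, for which we refer to \cite{Kol}. The first is the theorem of Cayley and Salmon \cite{Sal}.

\begin{proposition}\label{prop:classical}
Let $S\subset\C\PP^3$ be an irreducible surface of degree $s\geq 3$, with arbitrary singularities.
\begin{enumerate}
\item If $S$ is not ruled, then it contains at most $s(11s-24)$ lines.
\item If $S$ is ruled and is not a cone, then at most two lines of $S$ meet infinitely many lines of $S$. Each of the remaining lines of $S$ meets at most $s$ of the other remaining lines.
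\end{enumerate}
\end{proposition}

Every line on an irreducible cone of degree at least two passes through the vertex. Also, $I(\LL)$ never exceeds the number of intersecting pairs of lines. So a set $\LL_S$ of $M\geq 1$ lines on an irreducible ruled surface $S$ of degree $s\geq 2$, other than a smooth quadric, satisfies
\begin{equation}\label{eq:ruled}
I(\LL_S)<M\quad\text{if } s=2,\qquad\qquad I(\LL_S)\leq\frac{M(s+4)}{2}\quad\text{if } s\geq 3 .
\end{equation}

\subsection{The sharp bound}\label{sec:sharp}

\begin{definition}
A finite set of lines in $\C\PP^3$ is \emph{$B$-admissible} if no plane contains more than $B$ of them and no smooth quadric contains more than $2B$ of them.
\end{definition}

It is convenient to compare $g_B$ with the quadratic function
\[
f_B(m)=\frac m2\Bigl(B+\frac mB-2\Bigr).
\]
For $m=tB+q$ as in \eqref{eq:g}, direct calculation gives $f_B(m)-g_B(m)=q(B-q)(B-1)/(2B)$. Hence
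\begin{equation}\label{eq:fg}
f_B(m)-\frac{B^2}{8}\leq g_B(m)\leq f_B(m),
\end{equation}
with equality on the right when $B$ divides $m$. We first show that ruled surfaces other than planes and smooth quadrics fall well short of this bound.

\begin{lemma}\label{lem:ruled}
Let $B\geq 3$. Let $\LL_S$ be a set of $M$ lines on an irreducible ruled surface $S$ of degree $s\geq 2$, other than a smooth quadric. If $sB\leq M\leq B(B+24)/11$, then $I(\LL_S)<f_B(M)-B^2/8$.
\end{lemma}

\begin{proof}
We have $f_B(M)\geq M(B+s-2)/2$. If $s=2$, then \eqref{eq:ruled} gives
\[
f_B(M)-I(\LL_S)>M(B-2)/2\geq B(B-2)>B^2/8 .
\]
If $s\geq 3$, then $3B\leq B(B+24)/11$, so $B\geq 9$. In this case \eqref{eq:ruled} gives
\[
f_B(M)-I(\LL_S)\geq M(B-6)/2\geq 3B(B-6)/2>B^2/8 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $B\geq 3$, and let $\LL$ be a $B$-admissible set of $m$ lines, where $1\leq m\leq B(B+24)/11$. Then
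\[
I(\LL)\leq g_B(m).
\]
The inequality is strict unless the union of the lines is $B$-sparse.
\end{theorem}

\begin{proof}
We use induction on $m$. Note that $m\leq B^2$, since $B\geq 3$. If the union of the lines is $B$-sparse, then the bound is Corollary~\ref{cor:sparse}.

Otherwise, there is an irreducible surface $S$ of degree $s$ such that the set $\LL_S$ of lines of $\LL$ on $S$ has $M>sB$ elements. By admissibility, $S$ is neither a plane nor a smooth quadric. If $S$ were not ruled, Proposition~\ref{prop:classical} would give $B<11s-24$, and then $m>sB>B(B+24)/11$. So $S$ is ruled, and Lemma~\ref{lem:ruled} applies.

The set $\LL'=\LL\setminus\LL_S$ is $B$-admissible. By induction and \eqref{eq:fg}, we have $I(\LL')\leq f_B(m-M)$, and this also holds when $\LL'$ is empty. The difference $I(\LL)-I(\LL_S)-I(\LL')$ is the number of points that lie both on a line of $\LL_S$ and on a line of $\LL'$. Each line of $\LL'$ meets $S$ in at most $s<M/B$ points. Therefore
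\[
I(\LL)<f_B(M)-\frac{B^2}{8}+f_B(m-M)+\frac{M(m-M)}{B}=f_B(m)-\frac{B^2}{8}\leq g_B(m).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:constant}
Let $\LL$ be a set of $m\geq 1$ lines in $\C\PP^3$ with at most $c\sqrt m$ in a plane and at most $2c\sqrt m$ on a smooth quadric. Then
\[
I(\LL)<\frac12\Bigl(c+\frac1c\Bigr)m^{3/2}\quad\text{if } c\geq\sqrt{11},\qquad\qquad
I(\LL)<\frac{6}{\sqrt{11}}\,m^{3/2}\quad\text{if } c\leq\sqrt{11}.
\]
For every $c\geq\sqrt{11}$, the constant in the first inequality is best possible.
\end{corollary}

\begin{proof}
For $c\geq\sqrt{11}$, take $B=\lceil c\sqrt m\,\rceil$. Then $B\geq 4$ and $m\leq B^2/11$, so Theorem~\ref{thm:main} gives
\[
I(\LL)\leq f_B(m)\leq\frac m2\Bigl(c\sqrt m+\frac{\sqrt m}{c}-1\Bigr).
\]
The second inequality follows from the case $c=\sqrt{11}$. For sharpness, apply Proposition~\ref{prop:grid} below with $B=\lfloor c\sqrt m\rfloor$. By \eqref{eq:fg}, the resulting configurations have $\frac12(c+1/c)\,m^{3/2}-O(m)$ intersection points as $m\to\infty$ with $c$ fixed.
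\end{proof}

\section{Extremal configurations}\label{sec:extremal}

In Section~\ref{sec:grid} we show that our bounds are attained for every $m$. In Section~\ref{sec:equality} we characterize equality when $B$ divides $m$. In Section~\ref{sec:cubic} we use the $27$ lines on a cubic surface to examine the restriction on $m$.

\subsection{Two families of planes}\label{sec:grid}

We use the standard degeneration of a complete intersection into lines, in which both surfaces become unions of planes.

\begin{proposition}\label{prop:grid}
For every $m\leq B^2$, there is a set $\LL$ of $m$ lines in $\R^3$ whose union $C$ is $B$-sparse and which has exactly $g_B(m)$ intersection points, each lying on two lines. In particular, $\LL$ is $B$-admissible and $I(\LL)=p_a(C)+m-1=g_B(m)$.
\end{proposition}

\begin{proof}
Choose $2B$ distinct planes $A_0,\dots,A_{B-1},\Pi_0,\dots,\Pi_{B-1}$ from the family $z=ax+a^2y+a^3$, where $a\in\R$. Any three of them meet in a single point, which lies in $\R^3$, and no four have a common point. Let $\LL$ consist of the lines
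\[
\ell_{ij}=A_i\cap\Pi_j,\qquad 0\leq i,j<B,\quad iB+j<m .
\]
Two of these lines meet if and only if they have the same first index or the same second index, and no three are concurrent. If the lines are ordered by $iB+j$, then $\ell_{ij}$ meets exactly $i+j$ earlier lines. The sum of these numbers is $g_B(m)$.

An irreducible surface of degree $s$, other than the planes $\Pi_j$, contains at most $s$ lines from each $\Pi_j$, and hence at most $sB$ lines of $\LL$. Each $\Pi_j$ contains at most $B$ lines of $\LL$. So $C$ is $B$-sparse. The statement about the genus follows from Lemma~\ref{lem:delta}.
\end{proof}

\subsection{The case of equality}\label{sec:equality}

\begin{theorem}\label{thm:equality}
Let $B\geq 3$, and let $\LL$ be a $B$-admissible set of $m=dB$ lines, where $d$ is a positive integer with $d<(B+24)/11$. Then $I(\LL)=g_B(m)$ if and only if the following two conditions hold:
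\begin{enumerate}
\item[(a)] the union $C$ of the lines is the scheme-theoretic complete intersection of a surface $S$ of degree $d$ and a surface $S'$ of degree $B$;
\item[(b)] the lines through each point have linearly independent directions.
\end{enumerate}
In this case $S$ is a union of distinct planes and smooth quadrics. Each of these planes contains exactly $B$ of the lines, and each of these quadrics contains exactly $2B$.
\end{theorem}

\begin{proof}
A complete intersection of type $(d,B)$ has arithmetic genus $1+dB(d+B-4)/2$. So (a), (b) and Lemma~\ref{lem:delta} give $I(\LL)=f_B(dB)=g_B(m)$.

Conversely, suppose that $I(\LL)=g_B(m)$. By Theorem~\ref{thm:main}, the curve $C$ is $B$-sparse. Hence equality holds both in Lemma~\ref{lem:delta}, which gives (b), and in Theorem~\ref{thm:genus}, which gives (a) because $d<B$.

Since $S\cap S'$ is reduced, so is $S$. Let $S_0$ be an irreducible component of $S$, of degree $s$. Then $S_0\cap S'$ is a reduced complete intersection consisting of exactly $sB$ lines of $\LL$. These lines satisfy (b), so by the first paragraph their value of $I$ is $f_B(sB)$. Since $B>11d-24\geq 11s-24$, the surface $S_0$ is ruled by Proposition~\ref{prop:classical}. By Lemma~\ref{lem:ruled}, it is a plane or a smooth quadric.
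\end{proof}

\subsection{The lines on a cubic surface}\label{sec:cubic}

\begin{example}
Let $\LL$ consist of the $27$ lines on a general cubic surface. Each line meets ten others and no three are concurrent, so $I(\LL)=135$. A plane contains at most three of the lines and a quadric contains at most six. Thus $\LL$ is $B$-admissible for all $B\geq 3$.

For $B=9$, we have $27=B(B+24)/11$ and $g_9(27)=135$. So $\LL$ is extremal at the endpoint of the range in Theorem~\ref{thm:main}, although it lies on no reducible cubic. The strict inequality on $d$ in Theorem~\ref{thm:equality} is therefore necessary.

For $B=8$, we have $g_8(27)=120<135$, while $27<B(B+24)/9$. Hence the number $11$ in Theorem~\ref{thm:main} cannot be replaced by $9$. In particular, admissibility alone does not suffice in the whole range $m\leq B^2$ of Corollary~\ref{cor:sparse}.
\end{example}

\section{Discussion and future directions}\label{sec:discussion}

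For $1\leq c<\sqrt{11}$, Proposition~\ref{prop:grid} and Corollary~\ref{cor:constant} place the best constant between $(c+1/c)/2$ and $6/\sqrt{11}$. The number $11$ enters only through the Cayley--Salmon theorem. If every irreducible non-ruled surface of degree $s$ contained at most $\kappa s^2$ lines, the same proof would give the sharp constant for all $c\geq\sqrt\kappa$. There is a smooth surface of degree $12$ with $864$ lines (see \cite{BS}), so $\kappa\geq 6$. Even for smooth surfaces, the upper bound of Bauer and Rams \cite{BR} has leading term $11s^2$. \emph{It would be interesting to know whether $(c+1/c)/2$ is the correct asymptotic constant for every $c\geq 1$.}

For $c<1$, the configurations of Section~\ref{sec:grid} have too many lines in a plane, and we have no candidate for the extremal configurations. \emph{We do not know the best constant in this range.}

Proposition~\ref{prop:grid} has an evident analogue in $\C\PP^n$, in which lines are cut out by $n-1$ families of hyperplanes. Our proof of optimality depends on the description of Hilbert functions of points in the plane. A natural problem is \emph{to find density conditions under which these configurations maximize the number of intersection points in every dimension}.

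\end{document}
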